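# A short proof of the continuous-trace theorem for groupoid crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a groupoid act on a continuous-trace $C^*$-algebra, freely on the spectrum. Fulman, Muhly and Williams proved that the crossed product has continuous trace if and only if the action on the spectrum is proper, and they identified its Morita class. We derive both directions from one elementary estimate. The proof computes no traces, does not determine the spectrum of the crossed product, and uses neither Renault's disintegration theorem nor his equivalence theorem.

## 1. Introduction

Let $G$ be a locally compact Hausdorff groupoid with Haar system $\{\lambda^u\}$, and let $\sigma$ be a continuous action of $G$ on a $C^*$-bundle $\mathcal A$ over $G^{(0)}$. Suppose that $A=C_0(G^{(0)},\mathcal A)$ has continuous trace. Let $X$ be its spectrum and $p:X\to G^{(0)}$ the natural map.

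For $x\in X$, fix a representative $\pi_x$ on a Hilbert space $H_x$. Then $A=C_0(X,\mathcal K)$, where the fibre $K(x)=A/\ker\pi_x$ is the algebra of compact operators on $H_x$. The groupoid acts on $X$ by $x\cdot g=[\pi_x\circ\sigma_g]$, and $\sigma_g$ induces an isomorphism $K(x\cdot g)\to K(x)$. Write $\mathcal K^X$ for the orbit space of $\mathcal K$, with the quotient topology.

**Theorem** (Fulman–Muhly–Williams [FMW]). *Suppose that $G$ acts freely on $X$. Then $C^*(G;\mathcal A)$ has continuous trace if and only if $G$ acts properly on $X$. In that case $\mathcal K^X$ is a bundle of elementary $C^*$-algebras over $X/G$ satisfying Fell's condition, and $C^*(G;\mathcal A)$ is strongly Morita equivalent to $C_0(X/G,\mathcal K^X)$.*

### Previous proofs

Special cases are due to Green [Gr] for transformation groups and to Muhly and Williams [MW1] for principal groupoids. The case of groups acting on continuous-trace algebras is due to Raeburn–Rosenberg [RR], Olesen–Raeburn [OR] and Deicke [De].

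In [FMW], sufficiency comes from Renault's equivalence theorem, which rests on his disintegration theorem [Re2]. For necessity, the authors first identify the spectrum of the crossed product with $X/G$. From a failure of properness they then construct an element of the Pedersen ideal with discontinuous trace, using nested conditionally compact neighbourhoods and Duflo's version of Mercer's theorem.

The simplest later arguments for necessity that I know use multiplicities of representations and "2-times convergence". They cover groups with coefficients [AD, AaH] and principal groupoids without coefficients [HaH]. Van Erp and Williams [EW] give a Morita equivalence that reduces the general problem to twisted groupoid algebras, where the trace argument of [MW2] applies. For sufficiency, Brown [Br] obtains the Morita equivalence for the reduced crossed product from a general theory of proper groupoid actions.

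### What is new

The contribution is the proof. Both directions follow from the estimate
$$\|f^*hf\|_\infty\le\|f^*f\|_\infty\,\|h\|_{\mathrm{red}}$$
for convolution products on the action groupoid.

* **Necessity.** The estimate turns $f^*bf$ into a continuous section $k$ vanishing at infinity, for every $b$ in the crossed product. If $b\ge0$ has rank at most one in every irreducible representation, then
$$\|k(\gamma)\|^2=\|k(r(\gamma))\|\,\|k(s(\gamma))\|.$$
Properness follows immediately. This replaces both the analysis of the spectrum and the construction of a discontinuous trace.
* **Sufficiency.** Applied to convolution powers, the estimate shows that the full and reduced norms agree for a proper action. The imprimitivity bimodule is then a space of Hilbert space operators, so its positivity and boundedness axioms are automatic.

The countability and separability assumptions of [FMW] are not needed.

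Several ingredients have precedents. The map $b\mapsto k$ is a smoothed form of Renault's $j$-map for étale groupoids ([Re1, II.4.2], [DWZ]). That $k$ vanishes at infinity reflects the orthogonality of distant translates used in [Gr, AD]. Comparing norms through the supports of convolution powers goes back to Hulanicki [Hu]; see [AO] for groupoids. The inner products in Section 5 are the usual ones for proper actions, and their realization by operators follows Meyer [Me].

## 2. Preliminaries

### Standard facts

Let $\mathcal E$ be a Banach bundle over a locally compact Hausdorff space $Z$. For (S1)–(S3), see [FD, II.13–14] and [Wi, Appendix C].

**(S1)** Let $S\subseteq C_0(Z,\mathcal E)$ be a subspace whose values are dense in every fibre. If $S$ is stable under multiplication by a family of functions spanning a dense subspace of $C_0(Z)$, then $S$ is uniformly dense.

**(S2)** A compactly supported continuous section over a closed subset of $Z$ extends to an element of $C_c(Z,\mathcal E)$.

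**(S3)** Let $S$ be a $*$-algebra of sections of a family of $C^*$-algebras $E(z)$, $z\in Z$, with continuous norm functions and dense values in every fibre. There is a unique $C^*$-bundle topology making these sections continuous. A base is given by the *tubes* $\{t\in E(z):z\in U,\ \|t-d(z)\|<\varepsilon\}$, with $d\in S$, $U$ open and $\varepsilon>0$.

**(S4)** The continuous-trace algebras are exactly the algebras $C_0(Z,\mathcal E)$ in which $\mathcal E$ is a bundle of elementary $C^*$-algebras satisfying *Fell's condition*: near each point, some continuous section takes rank-one projections as values. The spectrum is then $Z$ [Di, §§4.5, 10.5].

**(S5)** Continuous trace is preserved by strong Morita equivalence [HRW].

### The crossed product

The algebra $B=C^*(G;\mathcal A)$ is the enveloping $C^*$-algebra of the convolution algebra $C_c(G,r^*\mathcal A)$. Let $\|f\|_I$ be the larger of $\sup_u\int\|f(g)\|\,d\lambda^u(g)$ and the same quantity for $f^*$. We use only two properties of $B$.

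**(N1)** Every $\|\cdot\|_I$-decreasing $*$-representation of $C_c(G,r^*\mathcal A)$ extends to $B$.

**(N2)** For each compact $C\subseteq G$ there is a constant $M$ such that $\|f\|\le M\|f\|_\infty$ whenever $f$ is supported in $C$.

Both are immediate if the norm is defined by $\|\cdot\|_I$-decreasing representations. If it is defined by representations continuous in the inductive limit topology, then (N1) is immediate and (N2) is the uniform boundedness principle. So either convention may be used.

### The action groupoid

Let $R=\{(x,g)\in X\times G:p(x)=r(g)\}$. This is a groupoid with unit space $X$, with
$$r(x,g)=x,\qquad s(x,g)=x\cdot g,\qquad (x,g)(x\cdot g,g')=(x,gg').$$
It has the Haar system $\lambda^x=\delta_x\times\lambda^{p(x)}$ on the fibres $R^x=r^{-1}(x)$. The action of $G$ is *free* if $(r,s):R\to X\times X$ is injective, and *proper* if this map is proper. For $\gamma\in R$, write $t\mapsto\gamma\cdot t$ for the induced isomorphism $K(s(\gamma))\to K(r(\gamma))$.

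A section $f$ of $r^*\mathcal A$ defines a section of $r^*\mathcal K$: let $f(x,g)$ be the image of $f(g)$ in $K(x)$. This preserves the supremum norm. For $\varphi\in C_c(G)$ and $a\in A$, it sends $g\mapsto\varphi(g)a(r(g))$ to $(x,g)\mapsto\varphi(g)a(x)$. By (S1), such sections span dense subspaces on both sides. We may therefore identify
$$C_0(G,r^*\mathcal A)=C_0(R,r^*\mathcal K).$$

Applying this to $g\mapsto\varphi(g)\sigma_g(a(s(g)))$ shows that
$$\tilde a(\gamma):=\gamma\cdot a(s(\gamma))$$
is a continuous section of $r^*\mathcal K$ for every $a\in A$. Since $\|\tilde a(\gamma)\|=\|a(s(\gamma))\|$, this gives the continuity of $s$, and then that of the action of $R$ on $\mathcal K$.

Under the identification, convolution and involution become
$$(fh)(\gamma)=\int f(\alpha)\,\bigl(\alpha\cdot h(\alpha^{-1}\gamma)\bigr)\,d\lambda^{r(\gamma)}(\alpha),\qquad f^*(\gamma)=\gamma\cdot f(\gamma^{-1})^*.$$
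Thus $\mathcal C=C_c(R,r^*\mathcal K)$ is a $*$-subalgebra of $C_c(G,r^*\mathcal A)$. Every $f\in C_c(G,r^*\mathcal A)$ is a uniform limit of sections $\varphi f$ with $\varphi\in C_c(R)$, so $\mathcal C$ is dense in $B$ by (N2).

### The regular representations

For $f\in C_0(R,r^*\mathcal K)$ and $x\in X$, define a continuous kernel
$$f_x(\alpha,\beta)=\alpha\cdot f(\alpha^{-1}\beta)\in K(x)\qquad(\alpha,\beta\in R^x).$$
For $\gamma\in R^x$ we have
$$f_x(x,\gamma)=f(\gamma),\qquad f_x(\gamma,\gamma)=\gamma\cdot f(s(\gamma)).\tag{1}$$
For $f,h\in C_c(G,r^*\mathcal A)$, invariance of the Haar system gives
$$(fh)_x(\alpha,\beta)=\int f_x(\alpha,\delta)h_x(\delta,\beta)\,d\lambda^x(\delta),\qquad (f^*)_x(\alpha,\beta)=f_x(\beta,\alpha)^*.\tag{2}$$
It also shows that the integral of $\|f_x(\alpha,\beta)\|$ in either variable is at most $\|f\|_I$.

Let $\mathcal H_x=L^2(R^x,\lambda^x;H_x)$, the completion of $C_c(R^x,H_x)$. By Cauchy–Schwarz, for $\xi,\eta\in\mathcal H_x$,
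$$\iint\|f_x(\alpha,\beta)\|\,\|\xi(\beta)\|\,\|\eta(\alpha)\|\,d\lambda^x(\alpha)\,d\lambda^x(\beta)\le\|f\|_I\|\xi\|\|\eta\|.\tag{3}$$
Let $L_x(f)$ be the integral operator on $\mathcal H_x$ with kernel $f_x$. By (2), (3) and (N1), $L_x$ extends to a representation of $B$. Put $L=\bigoplus_xL_x$, so that $\|L(f)\|$ is the reduced norm of $f$.

## 3. Two lemmas

**Lemma 1.** *If the action is free, then each $L_x$ is irreducible.*

*Proof.* Given nonzero $\xi,\eta\in\mathcal H_x$, we show that $L_x(\mathcal C)\xi$ is not orthogonal to $\eta$. Choose compact sets $P,Q\subseteq R^x$ such that $w=\int_P\eta\,d\lambda^x$ and $v=\int_Q\xi\,d\lambda^x$ are nonzero. Choose $t\in K(x)$ with $\langle tv,w\rangle\ne0$.

By freeness, the continuous map $j:R^x\times R^x\to R$, $j(\alpha,\beta)=\alpha^{-1}\beta$, is injective. Hence $j(\alpha,\beta)\mapsto\alpha^{-1}\cdot t$ is a continuous section over the compact set $j(P\times Q)$. Extend it by (S2) to $f\in\mathcal C$, so that $f_x=t$ on $P\times Q$. By (3),
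$$d\mu=\langle f_x(\alpha,\beta)\xi(\beta),\eta(\alpha)\rangle\,d\lambda^x(\alpha)\,d\lambda^x(\beta)$$
is a finite complex Radon measure. Since $j$ is injective, the image measure $j_*\mu$ gives $j(P\times Q)$ the mass $\langle tv,w\rangle\neq0$. So some $\varphi\in C_c(R)$ satisfies
$$0\ne\int\varphi\,d(j_*\mu)=\langle L_x(\varphi f)\xi,\eta\rangle.\qquad\square$$

**Lemma 2.** *Fix $f\in\mathcal C$. Then*
$$\|f^*hf\|_\infty\le\|f^*f\|_\infty\,\|L(h)\|\qquad(h\in\mathcal C).\tag{4}$$
*For $\gamma\in R^x$, define $V_\gamma:H_x\to\mathcal H_x$ by $V_\gamma v=f_x(\cdot,\gamma)v$. For every $b\in B$ there is $k\in C_0(R,r^*\mathcal K)$ such that*
$$k_x(\alpha,\beta)=V_\alpha^*L_x(b)V_\beta\qquad(x\in X,\ \alpha,\beta\in R^x).\tag{5}$$

*Proof.* By (2),
$$V_\gamma^*V_\gamma=(f^*f)_x(\gamma,\gamma),\qquad V_\alpha^*L_x(h)V_\beta=(f^*hf)_x(\alpha,\beta).$$
The first identity gives $\|V_\gamma\|^2\le\|f^*f\|_\infty$. The second, with $\alpha=x$, then gives (4).

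Now let $h_n\in\mathcal C$ converge to $b$. By (4), the compactly supported sections $f^*h_nf$ converge uniformly to some $k\in C_0(R,r^*\mathcal K)$. Passing to the limit in the second identity gives (5). $\square$

## 4. Continuous trace implies properness

Suppose that the action is free and that $B$ has continuous trace. Fix $y,z\in X$. We find a neighbourhood of $(y,z)$ whose preimage under $(r,s)$ is relatively compact. This proves properness, since any compact subset of $X\times X$ is covered by finitely many such neighbourhoods and has closed preimage.

**Choice of $b$.** By Lemma 1, $L_y$ and $L_z$ define one or two points of the Hausdorff space $\hat B$. By (S4), these points have disjoint neighbourhoods carrying continuous fields of rank-one projections. Multiply the fields by nonnegative bump functions and add. This gives a positive $b\in B$ that has rank at most one in every irreducible representation, with $L_y(b)\ne0$ and $L_z(b)\ne0$. By Lemma 1 again, there are vectors $\xi_x\in\mathcal H_x$ with
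$$L_x(b)=\langle\,\cdot\,,\xi_x\rangle\,\xi_x\quad(x\in X),\qquad \xi_y\ne0,\quad\xi_z\ne0.$$

**Choice of $f$.** In the notation of Lemma 2,
$$V_y^*\xi_y=\int f^*(\alpha)\xi_y(\alpha)\,d\lambda^y(\alpha).$$
If $f^*(\alpha)=\varphi(\alpha)a(r(\alpha))$, this equals $a(y)\int\varphi\,\xi_y\,d\lambda^y$, which is nonzero for suitable $\varphi\in C_c(R)$ and $a\in A$. So the $f$ with $V_y^*\xi_y=0$ form a proper subspace of $\mathcal C$, and the same holds for $z$. A vector space is not the union of two proper subspaces. We can therefore fix $f$ with $V_y^*\xi_y\ne0$ and $V_z^*\xi_z\ne0$.

**Conclusion.** Let $k\in C_0(R,r^*\mathcal K)$ be given by Lemma 2. By (5), $k_x(\alpha,\beta)=\langle\,\cdot\,,V_\beta^*\xi_x\rangle V_\alpha^*\xi_x$, so
$$\|k_x(\alpha,\beta)\|=\|V_\alpha^*\xi_x\|\,\|V_\beta^*\xi_x\|.$$
In particular, $k(y)\ne0$ and $k(z)\ne0$. For $\gamma\in R^x$, take $(\alpha,\beta)$ to be $(x,\gamma)$, $(x,x)$ and $(\gamma,\gamma)$ in turn. By (1),
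$$\|k(\gamma)\|^2=\|k(r(\gamma))\|\,\|k(s(\gamma))\|.\tag{6}$$

Choose $\varepsilon>0$ so that the open set $U=\{x\in X:\|k(x)\|>\varepsilon\}$ contains $y$ and $z$. By (6),
$$(r,s)^{-1}(U\times U)\subseteq\{\gamma\in R:\|k(\gamma)\|\ge\varepsilon\}.$$
The right side is compact because $k$ vanishes at infinity. $\square$

## 5. Properness implies the Morita equivalence and continuous trace

Suppose that the action is free and proper. The orbit map $X\to Y:=X/G$ is open, because $R$ has a Haar system. The orbit relation is closed by properness. So $Y$ is locally compact Hausdorff.

**Step 1: $L$ is faithful.** Let $h\in\mathcal C$ be self-adjoint and put $C=r(\operatorname{supp}h)=s(\operatorname{supp}h)$. All powers of $h$ are supported in the compact set $(r,s)^{-1}(C\times C)$. By (N2) and (4), there is a constant $M$, independent of $n$, with
$$\|h\|^{n+2}=\|h\,h^nh\|\le M\|h\,h^nh\|_\infty\le M\|h^2\|_\infty\|L(h)\|^n.$$
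Taking $n$th roots and letting $n\to\infty$ gives $\|h\|\le\|L(h)\|$. With $h=f^*f$, this shows that $L$ is isometric on $\mathcal C$, and hence on $B$.

**Step 2: the $B$-valued inner product.** For $a,c\in C_c(X,\mathcal K)$, put
$$\theta(a,c)(\gamma)=a(r(\gamma))\,\tilde c(\gamma)^*.$$
By properness, $\theta(a,c)\in\mathcal C$. We claim that the span $\Theta$ of these sections is dense in $B$.

The values of $\Theta$ fill every fibre. Moreover, $\Theta$ is stable under multiplication by the functions $(\varphi\circ r)(\psi\circ s)$ with $\varphi,\psi\in C_c(X)$. These functions have compact support by properness and separate points by freeness. By Stone–Weierstrass, they span a dense subspace of $C_0(R)$.

By (S1), each $f\in\mathcal C$ is therefore a uniform limit of elements $f_n\in\Theta$. Multiply the $f_n$ by one function $(\varphi\circ r)(\psi\circ s)$ that equals $1$ on $\operatorname{supp}f$. Their supports then lie in a fixed compact set, so $f_n\to f$ in $B$ by (N2). This proves the claim.

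**Step 3: the algebra $C_0(Y,\mathcal K^X)$.** Let $D$ be the $C^*$-algebra of continuous sections $d$ of $\mathcal K$ such that $d(r(\gamma))=\gamma\cdot d(s(\gamma))$ for all $\gamma$, and such that $\|d(\cdot)\|$, as a function on $Y$, vanishes at infinity. For $a,c\in C_c(X,\mathcal K)$, put
$$[a,c](x)=\int\tilde a(\alpha)^*\,\tilde c(\alpha)\,d\lambda^x(\alpha).$$

For $F\in\mathcal C$, the section $x\mapsto\int F\,d\lambda^x$ is continuous. This is clear for $F=\varphi\,(a\circ r)$ with $\varphi\in C_c(R)$, and follows in general from (S1) and a cut-off. By properness, the integrand defining $[a,c]$ lies in $\mathcal C$ after multiplication by $\psi\circ r$, for any $\psi\in C_c(X)$. Hence $[a,c]$ is continuous. It is equivariant by invariance of the Haar system, and it vanishes on orbits that miss $\operatorname{supp}a$. Thus $[a,c]\in D$.

The map $s:R^x\to X$ is injective and proper, hence a closed embedding. By (S2), the restrictions of $\tilde a$ and $\tilde c$ to $R^x$ can be arbitrary elements of $C_c(R^x,K(x))$. So the values $[a,c](x)$ fill $K(x)$.

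By freeness, the quotient map $q:\mathcal K\to\mathcal K^X$ identifies $K(x)$ with the fibre over the orbit of $x$. Elements of $D$ are therefore sections of $\mathcal K^X$ with continuous norms, and (S3) makes $\mathcal K^X$ a bundle of elementary $C^*$-algebras over $Y$. Tubes around elements of $D$ form bases for both $\mathcal K$ and $\mathcal K^X$. Images and preimages of such tubes under $q$ are again tubes. So $q$ is continuous and open, and the bundle topology is the quotient topology.

The span of the sections $[a,c]$ is stable under $C_0(Y)$. By (S1),
$$\overline{\operatorname{span}}\{[a,c]\}=D=C_0(Y,\mathcal K^X).$$

**Step 4: the bimodule.** Represent $D$ faithfully on $\bigoplus_xH_x$ by $d\mapsto\bigoplus_xd(x)$. For $a\in C_c(X,\mathcal K)$, define $W_a:\bigoplus_xH_x\to\bigoplus_x\mathcal H_x$ summand by summand:
$$(W_av)(\alpha)=\tilde a(\alpha)v\qquad(v\in H_x,\ \alpha\in R^x).$$
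Then
$$W_a^*W_c=[a,c],\qquad W_aW_c^*=L(\theta(a,c)),\qquad W_a\,d=W_{ad}\quad(d\in D).$$
On each summand, the first identity is the definition of $[a,c]$, and it shows that $W_a$ is bounded. The second holds because both sides have kernel $\tilde a(\alpha)\tilde c(\beta)^*$. The third holds because $d$ is equivariant.

Let $E$ be the norm closure of the linear space $\{W_a\}$. By Steps 2 and 3,
$$\overline{\operatorname{span}}\,EE^*=L(B),\qquad\overline{\operatorname{span}}\,E^*E=D,\qquad ED\subseteq E.$$
It follows that $L(B)E\subseteq\overline{\operatorname{span}}\,EE^*E\subseteq E$. So $E$, with operator multiplication and the inner products $ST^*$ and $S^*T$, is an $L(B)$–$D$ imprimitivity bimodule. By Step 1, $B\cong L(B)$. Thus $B$ is strongly Morita equivalent to $C_0(Y,\mathcal K^X)$.

**Step 5: Fell's condition.** Given $x\in X$, choose $e\in A$ whose values near $x$ are rank-one projections. Choose a self-adjoint $d\in D$ with $d(x)=e(x)$. Let $\chi:\mathbb R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$.

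For $x'$ near $x$ we have $\|d(x')-e(x')\|<\frac13$, so $\chi(d)(x')$ is a projection. Since $\chi(d)(x)=e(x)$, we also have $\|\chi(d)(x')-e(x')\|<1$ for $x'$ near $x$, so this projection has rank one. As $\chi(d)\in D$ and the orbit map is open, $\mathcal K^X$ satisfies Fell's condition.

By (S4), $D$ has continuous trace, and by (S5) so does $B$. This completes the proof of the theorem. $\square$

**Remark.** Section 4 uses only that $B$ is a $C^*$-completion of $\mathcal C$ to which the $L_x$ extend. Together with Step 1, this shows that the theorem also holds for the reduced crossed product, and for every completion between the reduced and full ones.

## References

[AaH] R. Archbold and A. an Huef, *Strength of convergence and multiplicities in the spectrum of a C\*-dynamical system*, Proc. London Math. Soc. 96 (2008); arXiv:math/0612296.

[AD] R. Archbold and K. Deicke, *Bounded trace C\*-algebras and integrable actions*, Math. Z. 250 (2005), 393–410.

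[AO] A. Austad and E. Ortega, *Groupoids and Hermitian Banach \*-algebras*, arXiv:2105.14793.

[Br] J. H. Brown, *Proper actions of groupoids on C\*-algebras*, J. Operator Theory 67 (2012); arXiv:0907.5570.

[De] K. Deicke, *Pointwise unitary coactions on C\*-algebras with continuous trace*, J. Operator Theory 43 (2000), 295–327.

[Di] J. Dixmier, *C\*-algebras*, North-Holland, 1977.

[DWZ] A. Duwenig, D. P. Williams and J. Zimmerman, *Renault's j-map for Fell bundle C\*-algebras*, arXiv:2203.01165.

[EW] E. van Erp and D. P. Williams, *Groupoid crossed products of continuous-trace C\*-algebras*, arXiv:1309.1115.

[FD] J. M. G. Fell and R. S. Doran, *Representations of \*-Algebras, Locally Compact Groups, and Banach \*-Algebraic Bundles*, Vol. 1, Academic Press, 1988.

[FMW] I. Fulman, P. S. Muhly and D. P. Williams, *Continuous-trace groupoid crossed products*, Proc. Amer. Math. Soc. 132 (2004), 707–717; arXiv:math/0207092.

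[Gr] P. Green, *C\*-algebras of transformation groups with smooth orbit space*, Pacific J. Math. 72 (1977), 71–97.

[HaH] R. Hazlewood and A. an Huef, *Strength of convergence in the orbit space of a groupoid*, arXiv:1006.3115.

[HRW] A. an Huef, I. Raeburn and D. P. Williams, *Properties preserved under Morita equivalence of C\*-algebras*, Proc. Amer. Math. Soc. 135 (2007), 1495–1503.

[Hu] A. Hulanicki, *On the spectral radius of hermitian elements in group algebras*, Pacific J. Math. 18 (1966), 277–287.

[Me] R. Meyer, *Generalized fixed point algebras and square-integrable group actions*, J. Funct. Anal. 186 (2001), 167–195.

[MW1] P. S. Muhly and D. P. Williams, *Continuous trace groupoid C\*-algebras*, Math. Scand. 66 (1990), 231–241.

[MW2] P. S. Muhly and D. P. Williams, *Continuous trace groupoid C\*-algebras II*, Math. Scand. 70 (1992), 127–145.

[OR] D. Olesen and I. Raeburn, *Pointwise unitary automorphism groups*, J. Funct. Anal. 93 (1990), 278–309.

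[Re1] J. Renault, *A Groupoid Approach to C\*-Algebras*, Lecture Notes in Math. 793, Springer, 1980.

[Re2] J. Renault, *Représentation des produits croisés d'algèbres de groupoïdes*, J. Operator Theory 18 (1987), 67–97.

[RR] I. Raeburn and J. Rosenberg, *Crossed products of continuous-trace C\*-algebras by smooth actions*, Trans. Amer. Math. Soc. 305 (1988), 1–45.

[Wi] D. P. Williams, *Crossed Products of C\*-Algebras*, Math. Surveys Monogr. 134, Amer. Math. Soc., 2007.
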